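# A short proof of Kimura's theorem on traces of big Cohen–Macaulay modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a complete local ring with canonical module $\omega$. Kimura proved that the trace of a big Cohen–Macaulay module in $\omega$ is not contained in $I\omega$ whenever $R/I\neq0$ is the zeroth homology of a complex satisfying the standard conditions on rank and height. We give a short proof: lift a socle element to a chain map into a Čech complex, and decompose that chain map by flatness. The same lemma gives Kimura's results on $F$-ideals and parameter test submodules under weaker hypotheses.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a Noetherian local ring of dimension $d$. We write $H=H^d_{\mathfrak m}(R)$, and $E$ for the injective hull of $R/\mathfrak m$. The ring is *quasi-Gorenstein* if $H\cong E$. If $R$ is complete, its canonical module is $\omega=\operatorname{Hom}(H,E)$.

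A module $M$ is *big Cohen–Macaulay* if some system of parameters $\mathbf x$ is an $M$-regular sequence, which includes the requirement $M\ne\mathbf xM$. The *trace* $\operatorname{tr}_N(M)$ is the sum of the images of all homomorphisms $M\to N$. A *parameter ideal* is a proper ideal $I$ generated by $\operatorname{ht}I$ elements.

For a complex of finite free modules
$$G:\quad 0\to G_n\xrightarrow{\partial_n}\cdots\xrightarrow{\partial_1}G_0\to0,$$
put $r_j=\sum_{i\ge j}(-1)^{i-j}\operatorname{rank}G_i$. The complex satisfies the *standard conditions on rank and height* if, for $1\le j\le n$, the map $\partial_j$ has rank $r_j$ and its $r_j$-minors generate an ideal of height at least $j$. The unit ideal has infinite height.

**Main Theorem** (Kimura [Ki, Theorem 1.4 and Corollary 3.10]). *Let $R$ be complete, $M$ a big Cohen–Macaulay module, and $I$ a proper ideal. Assume one of the following:*

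1. *$R/I\cong H_0(G)$ for a complex $G$ satisfying the standard conditions on rank and height;*
2. *$I$ has finite projective dimension;*
3. *$I$ is a parameter ideal.*

*Then $\operatorname{tr}_\omega(M)\not\subseteq I\omega$. If $R$ is quasi-Gorenstein, then $\operatorname{tr}_R(M)\not\subseteq I$. If $R$ is a quasi-Gorenstein domain, then its conductor is not contained in $I$.*

### Previous results

For ideals generated by systems of parameters in complete Gorenstein domains, Ikeda showed that the conductor statement is equivalent to the monomial conjecture (see [Ki, §1]). Asgharzadeh [As] proved the conductor statement for such ideals in analytically unramified quasi-Gorenstein rings. Smith [Sm] studied the corresponding questions for $F$-ideals and parameter test ideals; see [Ki, §2] for a correction. Dey and Dutta [DD] proved the trace statement when $R$ is Cohen–Macaulay and $I$ has finite projective dimension.

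To my knowledge, Kimura's is the only earlier proof of the general theorem. It extends the argument of Dey and Dutta using a dualizing complex $D$, in three stages:

- The positive homology of $G\otimes^{\mathbf L}D$ is shown to vanish, by shortening $G$ locally and descending through prime ideals while tracking the shifts of $D$.
- A second vanishing theorem is proved for $\mathbf R\!\operatorname{Hom}(M,G\otimes^{\mathbf L}D)$. It rests on a duality lemma of [DD], proved there using derived completion.
- Exact triangles and diagram chases give $\operatorname{Hom}(M,I\omega)=I\operatorname{Hom}(M,\omega)$. A Nakayama lemma for Hom modules finishes the proof.

### What is new

Section 2 replaces these three stages by one short lemma on chain maps and the comparison theorem for resolutions. It uses no dualizing complexes, derived categories, local duality or Gorenstein presentations, and no result of [Ki] or [DD]. The conductor statement also needs the existence of big Cohen–Macaulay modules, where [Ki] uses big Cohen–Macaulay algebras over the absolute integral closure $R^+$.

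Write $G^*=\operatorname{Hom}(G,R)$. Call a proper ideal $I$ *admissible* if $R/I\cong H_0(G)$ for a complex $0\to G_n\to\cdots\to G_0\to0$ of finite free modules such that
$$\dim H^j(G^*)\le d-j\qquad\text{for all }j.\tag{$*$}$$
Here the zero module has dimension $-\infty$. The ideals in the Main Theorem are admissible by Lemma 1. We prove the following two statements, neither of which assumes that $R$ is complete.

**Theorem A.** *If $I$ is admissible and $M$ is big Cohen–Macaulay, there exist $\eta\in H$ and $m\in M$ such that $I\eta=0$ and $\eta\otimes m\neq0$ in $H\otimes M$.*

**Theorem B.** *If $R$ has prime characteristic and $I$ is admissible, then the only Frobenius-stable submodule of $H$ containing $(0:_HI)$ is $H$.*

Theorem A gives the Main Theorem in a few lines. Theorem B strengthens Kimura's two other principal results, [Ki, Theorem 1.3 and Corollary 1.5]. Their original proofs use the Hochster–Yao embedding theorem, test elements, the Cohen–Macaulayness of $R^+$, and Smith's theorem on plus closure. None of these is needed here.

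## 2. Proof of the Main Theorem

We first translate the hypotheses on $I$.

**Lemma 1.** *A proper ideal satisfying (1), (2) or (3) is admissible.*

*Proof.* Since $\dim R/\mathfrak p\le d-\operatorname{ht}\mathfrak p$, it suffices to show that $H^j(G^*)_{\mathfrak p}=0$ whenever $\operatorname{ht}\mathfrak p<j$.

In case (1), localize at such a prime and consider
$$G_{j-1}^*\xrightarrow{a}G_j^*\xrightarrow{b}G_{j+1}^*.$$
The map $a$ has an invertible $r_j$-minor, $b$ has an invertible $r_{j+1}$-minor, and $r_j+r_{j+1}=\operatorname{rank}G_j$. Thus $G_j^*=P\oplus Q$, where $P\subseteq\operatorname{im}a$ is free of rank $r_j$ and $Q$ is free of rank $r_{j+1}$. As $b(P)=0$, the restriction $b|_Q$ has an invertible $r_{j+1}$-minor and is injective. Hence $\ker b=P\subseteq\operatorname{im}a$.

In case (2), let $G$ be a finite free resolution of $R/I$. The Auslander–Buchsbaum formula gives $\operatorname{pd}_{R_{\mathfrak p}}(R/I)_{\mathfrak p}\le\operatorname{ht}\mathfrak p<j$.

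In case (3), let $G$ be the Koszul complex on $\operatorname{ht}I$ generators of $I$. Then $H^j(G^*)$ is killed by $I$ and is zero for $j>\operatorname{ht}I$. ∎

Let $C$ be the Čech complex on a system of parameters $x_1,\dots,x_d$, indexed homologically:
$$C:\quad 0\to C_d=R\to\bigoplus_iR_{x_i}\to\cdots\to C_0=R_{x_1\cdots x_d}\to0.$$
Its terms are flat, and for every module $M$,
$$H_i(C\otimes M)=H^{d-i}_{\mathfrak m}(M),\qquad H_0(C\otimes M)=H\otimes M.$$
Fix an admissible ideal $I$ and a complex $G$ satisfying $(*)$ with $H_0(G)=R/I$.

**Lemma 2.** *For any module $M$, every chain map $\varphi:G\to C\otimes M$ is a finite sum $\sum_t\varphi_t\otimes m_t$, where the $\varphi_t:G\to C$ are chain maps and $m_t\in M$. In particular,*
$$H_0(\varphi)(1)=\sum_t\eta_t\otimes m_t\qquad\text{with }\eta_t\in(0:_HI).$$

*Proof.* Let $X=\operatorname{Hom}(G,C)$. This is the total complex of the bounded double complex with terms $G_j^*\otimes C_i$, placed in homological degree $i-j$. Since the $C_i$ are flat, taking homology first along $G^*$ and then along $C$ gives
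$$H^{d-i}_{\mathfrak m}\big(H^j(G^*)\big).$$
Local cohomology vanishes above the dimension of a module, so by $(*)$ these groups are zero for $i<j$. Hence the total complex $X$ is exact in negative degrees. Its degree-zero cycles form the module $Z$ of chain maps $G\to C$, so
$$0\to Z\to X_0\to X_{-1}\to\cdots\to X_{-n}\to0$$
is exact.

Each $X_i$ is flat, and the kernel of a surjection of flat modules is flat. Starting from the right, the sequence therefore breaks into short exact sequences of flat modules, and it stays exact after tensoring with $M$. Thus $Z\otimes M$ is the module of degree-zero cycles of $X\otimes M=\operatorname{Hom}(G,C\otimes M)$. This is the first assertion.

For the second, take $\eta_t=H_0(\varphi_t)(1)$. It is killed by $I$ because $H_0(\varphi_t)$ is a map $R/I\to H$. ∎

We recall the standard fact that a big Cohen–Macaulay module satisfies
$$H^i_{\mathfrak m}(M)=0\ \text{ for } i<d,\qquad H^d_{\mathfrak m}(M)\ne0.\tag{$**$}$$
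To see this, induct on $d$, the case $d=0$ being clear. Let $y$ be the first member of an $M$-regular system of parameters. Then $M/yM$ is big Cohen–Macaulay over $R/yR$, and
$$H^{i-1}_{\mathfrak m}(M)\to H^{i-1}_{\mathfrak m}(M/yM)\to H^i_{\mathfrak m}(M)\xrightarrow{y}H^i_{\mathfrak m}(M)$$
is exact. For $i<d$, the element $y$ is injective on the $\mathfrak m$-power torsion module $H^i_{\mathfrak m}(M)$, which is therefore zero. For $i=d$, the nonzero module $H^{d-1}_{\mathfrak m}(M/yM)$ then embeds in $H^d_{\mathfrak m}(M)$.

**Proof of Theorem A.** By $(**)$, the complex $C\otimes M$ is a left resolution of the nonzero $\mathfrak m$-power torsion module $H\otimes M$. Choose $0\ne\xi\in H\otimes M$ with $\mathfrak m\xi=0$.

By the comparison theorem, the map $R/I\to H\otimes M$ sending $1$ to $\xi$ lifts to a chain map $G\to C\otimes M$. This requires only that $G$ consist of projective modules, not that it be acyclic. Lemma 2 gives $\xi=\sum_t\eta_t\otimes m_t$ with $I\eta_t=0$. Some summand is nonzero. ∎

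**Proof of the Main Theorem.** By Lemma 1, we may take $\eta$ and $m$ as in Theorem A. Since $E$ is an injective cogenerator, there is a map $\lambda:H\otimes M\to E$ with $\lambda(\eta\otimes m)\ne0$. Define
$$f:M\to\omega=\operatorname{Hom}(H,E),\qquad f(u)=\lambda(-\otimes u).$$
Every element of $I\omega$ vanishes on $\eta$, but $f(m)$ does not. Hence $\operatorname{tr}_\omega(M)\not\subseteq I\omega$. If $R$ is quasi-Gorenstein, then $\omega\cong R$, so $\operatorname{tr}_R(M)\not\subseteq I$.

Suppose that $R$ is also a domain. Its normalization $\overline R$ is local and module-finite over $R$. By Hochster [Ho] and André [An], every system of parameters of a Noetherian local ring is a regular sequence on some module. So there is an $\overline R$-module $B$ on which $x_1,\dots,x_d$ is a regular sequence.

For an $R$-linear map $g:B\to R$, an element $u\in B$, and $s=a/b\in\overline R$ with $a,b\in R$, we have $b\,g(su)=a\,g(u)$. Thus $s\,g(u)=g(su)\in R$. The conductor $(R:\overline R)$ therefore contains $\operatorname{tr}_R(B)$, which is not contained in $I$. ∎

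## 3. Prime characteristic

The proof of the Main Theorem is complete. We now apply Lemma 2 to the Frobenius map.

Let $R$ have prime characteristic $p$. The Frobenius action $F$ on $H$ is induced by $u\mapsto u^p$ on $C_0$. A submodule $W\subseteq H$ is *Frobenius-stable* if $F(W)\subseteq W$. We use twice that
$$\dim R/cR<d\quad\Longrightarrow\quad cH=H,\tag{$\dagger$}$$
which holds because $H/cH=H^d_{\mathfrak m}(R/cR)=0$.

**Proof of Theorem B.** Completion preserves $(*)$ and does not change $H$, its submodules or its Frobenius action. So assume that $R$ is complete. Local duality gives $\dim R/\operatorname{Ann}H^i_{\mathfrak m}(R)\le i$; see [BH, Theorem 8.1.1]. By prime avoidance, there is an element $c$ with $\dim R/cR<d$ that kills $H^i_{\mathfrak m}(R)$ for all $i<d$.

Let $W\supseteq(0:_HI)$ be Frobenius-stable, and let $\xi\in H$. Choose $q=p^e$ with $I^{[q]}\xi=0$. Let $S$ be the ring $R$, viewed as an $R$-algebra through $r\mapsto r^q$. The map $u\otimes s\mapsto su^q$ identifies $C\otimes S$ with $C$. It identifies $H\otimes S$ with $H$ by $\eta\otimes s\mapsto sF^e(\eta)$.

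Under these identifications, $1\mapsto\xi$ defines an $R$-linear map $R/I\to H_0(C\otimes S)$. Also $c$, acting as an element of $S$, kills $H_i(C\otimes S)$ for all $i>0$.

Lift this map to $\varphi_0$ and $\varphi_1$ as in the comparison theorem. Suppose that $\varphi_0,\dots,\varphi_i$ have been constructed, where $1\le i\le d$. The map $\varphi_i\partial_{i+1}$ takes values in the cycles of $C\otimes S$. After multiplying all of $\varphi_0,\dots,\varphi_i$ by $c\in S$, it takes values in the boundaries, so $\varphi_{i+1}$ exists. As $C_i=0$ for $i>d$, we obtain a chain map $\varphi:G\to C\otimes S$ with $H_0(\varphi)(1)=c^d\xi$.

Lemma 2 now gives
$$c^d\xi=\sum_ts_tF^e(\eta_t)\qquad\text{with }\eta_t\in(0:_HI).$$
Thus $c^dH\subseteq W$, and $W=H$ by $(\dagger)$. ∎

An ideal $J$ is an *$F$-ideal* if $(0:_HJ)$ is Frobenius-stable.

**Corollary 3.** *An $F$-ideal $J$ contained in an admissible ideal $I$ annihilates $H$. If $\dim\widehat R/\mathfrak p=d$ for every associated prime $\mathfrak p$ of $\widehat R$, then $J=0$.*

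*Proof.* Since $(0:_HJ)\supseteq(0:_HI)$, Theorem B gives $JH=0$.

Under the extra hypothesis, $H$ is faithful. Indeed, write $\widehat R$ as a quotient of a complete Gorenstein local ring $A$ of dimension $d$. The Matlis dual of $H$ is $\operatorname{Hom}_A(\widehat R,A)$. Its localization at an associated prime $\mathfrak p$ of $\widehat R$ is the Matlis dual of the Artinian ring $\widehat R_{\mathfrak p}$, and so is faithful over that ring. An element annihilating $H$ thus vanishes in the localization at every associated prime, and is zero. ∎

The extra hypothesis holds if $R$ is Cohen–Macaulay, or if $R$ is excellent, reduced and equidimensional. Taking $I$ of finite projective dimension gives [Ki, Theorem 1.3].

The tight closure $0^*_H$ consists of those $\eta\in H$ for which some $c$ outside all minimal primes satisfies $cF^e(\eta)=0$ for all $e\gg0$. It is a Frobenius-stable submodule. For complete $R$, the *parameter test submodule* $\tau(\omega)\subseteq\omega$ consists of the maps $H\to E$ that vanish on $0^*_H$. The *parameter test ideal* consists of those $t\in R$ with $t\mathfrak a^*\subseteq\mathfrak a$ for all parameter ideals $\mathfrak a$, where $\mathfrak a^*$ is the tight closure.

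**Corollary 4.** *If $R$ is complete and $I$ is admissible, then $\tau(\omega)\not\subseteq I\omega$. If $R$ is also quasi-Gorenstein, its parameter test ideal is not contained in $I$.*

*Proof.* Let $\eta_0\in H$ be the class of $1/(x_1\cdots x_d)$. For any $e_0$, the elements $F^e(\eta_0)$ with $e\ge e_0$ generate $H$, and $H\ne0$. By $(\dagger)$, no element outside all minimal primes kills all of them. Hence $0^*_H\neq H$.

By Theorem B, some $\eta\in(0:_HI)$ lies outside $0^*_H$. Choose a map $H\to E$ that vanishes on $0^*_H$ but not on $\eta$. It lies in $\tau(\omega)$ and not in $I\omega$.

If $H\cong E$, then $\omega=R$ and $\tau(\omega)=\operatorname{Ann}0^*_H$. Let $t\in\tau(\omega)$, let $\mathfrak a$ be any ideal, and let $z\in\mathfrak a^*$. The definitions give $z\,(0:_H\mathfrak a)\subseteq0^*_H$, so $tz\in\operatorname{Ann}(0:_E\mathfrak a)=\mathfrak a$. Thus the parameter test ideal contains $\tau(\omega)$. ∎

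Over a reduced ring, a module of finite phantom projective dimension is the zeroth homology of a complex satisfying the standard conditions on rank and height [HH, Theorem 9.8]. So Corollary 4 contains [Ki, Corollary 1.5], which is the case where $R$ is a complete domain and $R/I$ has finite phantom projective dimension.

## 4. Relation to earlier arguments

Let $R$ be complete. By local duality, $\operatorname{Hom}(C,E)$ represents the dualizing complex $D$ as normalized in [Ki]. For $X=\operatorname{Hom}(G,C)$, it follows that
$$H_i(G\otimes^{\mathbf L}D)\cong\operatorname{Hom}(H_{-i}(X),E).$$
The first paragraph of the proof of Lemma 2 therefore reproves the vanishing that Kimura needs from [Ki, Proposition 3.6]. After that paragraph, we use only the exactness of $X$ in negative degrees. So Section 2 also proves [Ki, Theorem 3.9], the version of the trace statement whose hypothesis is $H_i(G\otimes^{\mathbf L}D)=0$ for $i>0$.

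The decomposition of $\xi$ in the proof of Theorem A works for every element of $H\otimes M$ killed by $I$. In that form it is Matlis dual to the identity $\operatorname{Hom}(M,I\omega)=I\operatorname{Hom}(M,\omega)$, whose role in this problem was found by Dey and Dutta [DD]. The simplification comes from working before dualizing, where the statement follows from lifting and flatness.

Two other devices are borrowed. The passage between traces and tensor products is used by Pérez and R.G. [PR]. The use of annihilators of local cohomology in place of Cohen–Macaulayness, as in Section 3, goes back to Roberts [Ro].
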